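\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\COBRA}{\textsc{Cobra}}
\newcommand{\Probe}{\textsc{Probe}}
\newcommand{\Duel}{\textsc{DuelTest}}
\newcommand{\Search}{\textsc{SearchTest}}
\newcommand{\Cross}{\textsc{CrossTest}}
\newcommand{\Block}{\textsc{BlockTest}}

\title{\COBRA: Conditional Sampling with Bounded Rounds of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tradeoff between rounds and queries for testing whether two unknown distributions on $[n]$ are equal or far apart, given conditional samples.
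In each of $r$ rounds, the algorithm submits a batch of sets and receives one sample conditioned on each set.
For every constant $r \geq 2$, the best known upper and lower bounds were $\tilde O(\log n)$ and $\tilde\Omega(\log\log n)$.

We determine the query complexity up to $\mathrm{poly}(\log\log n)$ factors for every $r \geq 2$ except $r=3$, at constant distance.
With $r \geq 4$ rounds it is $\tilde\Theta((\log n)^{1/(r-1)})$.
Two rounds do not follow this formula: their complexity is $\tilde\Theta((\log n)^{2/3})$.
For three rounds we show that the exponent lies between $2/5$ and $1/2$.
In particular, for every constant $r$, one more round saves a power of $\log n$.

Our algorithm conditions on random sets of the right density, so that an $\ell_1$ discrepancy shows up on a single symbol.
Later rounds search for this density, and in the two-round case we also use random sets to obtain a symbol which suits a guessed density.
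\end{abstract}

\section{Introduction}
\label{sec:intro}
Deciding whether two sources of data follow the same law is a basic task in statistics.
Its finite-sample version, introduced to property testing by Batu, Fortnow, Rubinfeld, Smith, and White~\cite{BFRSW00}, is the following:
\begin{itemize}
\item {\bf Equivalence Testing:} Given access to distributions $p$ and $q$ on $[n]$, decide with probability at least $2/3$ whether $p=q$ or $\dtv(p,q) \geq \ve$.
\end{itemize}
We treat $\ve$ as a small constant in this discussion.
With ordinary samples the problem costs $\Theta(n^{2/3})$~\cite{CDVV14}.
It becomes far cheaper in the \emph{conditional sampling} model~\cite{CFGM13,CRS15}, where the algorithm names a set and receives a sample conditioned on it.

How much cheaper depends on adaptivity.
If each query may depend on all earlier answers, the complexity is $\tilde\Theta(\log\log n)$~\cite{FJOPS15,ACK15,CCK24}.
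If all queries are fixed in advance, then $\Omega(\log n)$ are needed~\cite{ACK15}.
Kamath and Tzamos~\cite{KT19} showed that $\mathrm{poly}\log n$ non-adaptive queries suffice, and Kamath~\cite{Kam26} recently gave tight bounds for that setting.

Little is known between these extremes.
Chakraborty, Chakraborty, Kumar, and Meel~\cite{CCKM24}, motivated by parallel implementations, began the study of equivalence testers which submit their queries in a few batches, or \emph{rounds}.
They gave a two-round tester with $\tilde O(\log n)$ queries.\footnote{We count batches, so a non-adaptive algorithm has one round. Our two rounds are called a single round of adaptivity in~\cite{CCKM24}.}
To our knowledge, this is the best upper bound for any constant number of rounds, and the only lower bound for two or more rounds is the fully adaptive one.
The gap between the two is exponential.

\begin{question}
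How many conditional samples does equivalence testing need in $r$ rounds?
\end{question}
For instance, can a constant number of rounds beat $\log n$ by a polynomial factor?
Does every additional round help?

\subsection{Results and Discussion}
We answer this question, up to $\mathrm{poly}(\log\log n)$ factors, for every $r \geq 2$ other than $r=3$.
First, two rounds already give a polynomial saving.

\begin{theorem}[Two-Round Equivalence Testing]
\label{thm:two}
Equivalence can be tested in two rounds with $O\left(\frac{(\log n)^{2/3}}{\ve^{8}} \log\frac{\log 2n}{\ve}\right)$ conditional samples.
\end{theorem}

Further rounds lower the exponent.

\begin{theorem}[Multi-Round Equivalence Testing]
\label{thm:many}
For every $r \geq 3$, equivalence can be tested in $r$ rounds with $O\left(\frac{r(\log n)^{1/(r-1)}}{\ve^6}\right)$ conditional samples.
\end{theorem}

The next theorem shows that these exponents are optimal, except possibly when $r=3$.
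It allows arbitrary query sets and adaptively chosen batch sizes.

\begin{theorem}[Lower Bounds]
\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all large $n$.
Let $z = \log n/\log\log n$.
Every $r$-round equivalence tester for $\ve = 1/20$ makes at least
\[
c\,z^{2/3} \text{ queries if } r=2, \qquad c\,z^{2/5} \text{ if } r=3, \qquad c\,r\,z^{1/(r-1)} \text{ if } 4 \leq r \leq \log\log n.
\]
\end{theorem}

\noindent Table~\ref{tab:results} compares these bounds with earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Rounds} & {\bf Previous upper} & {\bf Previous lower} & {\bf This work} \\ \hline
$2$ & $\tilde O(\log n)$ & $\tilde\Omega(\log\log n)$ & $\tilde\Theta((\log n)^{2/3})$ \\ \hline
$3$ & $\tilde O(\log n)$ & $\tilde\Omega(\log\log n)$ & $\tilde\Omega((\log n)^{2/5})$, \ $O((\log n)^{1/2})$ \\ \hline
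$r \geq 4$ & $\tilde O(\log n)$ & $\tilde\Omega(\log\log n)$ & $\tilde\Theta((\log n)^{1/(r-1)})$ \\ \hline
\end{tabular}
\caption{Equivalence testing for constant $r$ and small constant $\ve$. The previous upper bounds are from~\cite{CCKM24} and the previous lower bounds from~\cite{CCK24}. One round needs $\Omega(\log n)$ queries~\cite{ACK15}.}
\label{tab:results}
\end{table}

The exponent of $\log n$ is at least $1$ for one round.
It then falls to $2/3$, to a value in $[2/5,1/2]$, and on to $1/3, 1/4, \dots$.
Equivalence testing thus has a strict adaptivity hierarchy, of the kind Canonne and Gur~\cite{CG17} studied for testing properties of functions and graphs.
The bounds also tell us how many rounds are needed to approach the fully adaptive complexity.
For $\mathrm{poly}(\log\log n)$ queries, $\Theta(\log\log n/\log\log\log n)$ rounds are necessary and sufficient.
For $O(\log\log n)$ queries, the answer is $\Theta(\log\log n)$ rounds.

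We do not determine the three-round exponent, and we have not optimized the dependence on $\ve$.

\subsection{Techniques and Proof Ideas}
\label{sec:techniques}
We start from the main idea of Kamath and Tzamos~\cite{KT19}.
If we condition on a random set of the right density $2^{-j}$, then a single discrepant symbol stands out against the rest of the set.
This turns $\ell_1$-testing into $\ell_\infty$-testing, which is cheap.
What costs queries is not knowing which of the $\log n$ values of $j$ is right.

With several rounds, we can first sample a symbol $x$ and then search for its density.
Binary searches of this kind appear in the adaptive algorithms of~\cite{FJOPS15,AFL26}.
Like~\cite{AFL26}, we express $p(x)$ as a ratio of two observable quantities.
In our case the numerator is the probability that $x$ wins a pair query against a fresh sample.
The denominator governs how often $x$ loses against a random set.
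We call its logarithm the \emph{level} of $x$.
One round draws $x$, and each of the other $r-1$ rounds deals with a factor $(\log n)^{1/(r-1)}$ of the possible levels.

For two rounds this gives only $O(\log n)$.
To do better, consider two simple instances.
In the first, the discrepancy is concentrated on at most $D$ levels.
Then about $D$ samples contain a symbol comparable to $x$, and pair queries reveal $q(x)/p(x)$ without any search.
(Comparing a symbol with others of similar mass is an idea from~\cite{CRS15}.)
In the second instance, every level has mass at most $1/D$.
Here we guess a block of $\sqrt D$ consecutive levels before seeing any symbol.
Conditioning on a random set filters out the symbols which are too heavy for the block.
We draw $\sqrt D$ filtered samples and put all of them into each second-round query, where the heaviest one takes over.
A guess costs about $\sqrt D$ queries and succeeds with probability about $D/\log n$.
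The two costs, $D$ and $(\log n)/\sqrt D$, meet at $(\log n)^{2/3}$.

For the lower bounds, we hide $B$ consecutive levels at a random offset, as in~\cite{ACK15,CCK24}, and perturb them with Paninski's random signs~\cite{Pan08}.
We compare the true oracle with an idealized one which ignores the signs, by bounding the likelihood of each transcript (the H-coefficient method~\cite{Pat08}).
It remains to bound the chance that the algorithm locates a level, or compares two symbols of the same level.
The usual counting argument for search would give only the exponent $1/r$.
We improve it by showing that the first round helps only through queries whose sizes fall among the hidden levels.
The same estimate yields all three cases of Theorem~\ref{thm:lower}.

\subsection{Organization}
Section~\ref{sec:prelim} defines the model and our two kinds of queries, and Section~\ref{sec:algorithm} states \COBRA.
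We prove Theorem~\ref{thm:many} in Section~\ref{sec:many}, since it is the simpler upper bound, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelim}
We assume $n \geq 2$ and $0<\ve\leq 1$.
Logarithms have base $2$ unless stated otherwise, and $L = \lceil \log 2n\rceil$.
We write $p(A) = \sum_{x\in A}p(x)$ and $\dtv(p,q) = \frac12\sum_x|p(x)-q(x)|$.

\begin{definition}
A \emph{query} to $p$ is a nonempty set $A \subseteq [n]$.
Its answer is an independent sample from $p$ conditioned on $A$, or a uniform element of $A$ if $p(A)=0$.
An \emph{$r$-round algorithm} submits $r$ batches of queries to $p$ and $q$, and each batch may depend only on the answers to earlier batches.
Its query complexity is the worst-case total number of queries.
\end{definition}

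An ordinary sample is the query $A=[n]$.
Besides these, our algorithm uses two kinds of queries.

\begin{definition}
A \emph{duel} of $x$ against $y$ under $p$ queries $\{x,y\}$, and $x$ \emph{wins} if it is returned.
If $x=y$, a fair coin decides instead.
The winning probability is $\pi_p(x,y) = p(x)/(p(x)+p(y))$, or $1/2$ if both masses are zero.
\end{definition}

\begin{definition}
For $X \subseteq [n]$ and $j \geq 0$, $\Probe(X,j)$ draws a fresh set $S$ containing each symbol independently with probability $2^{-j}$, and queries $X\cup S$.
If this set is empty, it returns a dummy symbol.
We write $g_p(x,j)$ for the probability that $\Probe(\{x\},j)$, run on $p$, does \emph{not} return $x$.
\end{definition}

Let $F_p(x) = \E_{y\sim p}[\pi_p(x,y)]$, which is zero if $p(x)=0$.
For $p(x)>0$, let
\[
N_p(x) = \sum_{y\in[n]}\frac{p(y)}{p(x)+p(y)} \in [1/2,n], \qquad\text{so that}\qquad p(x) = \frac{F_p(x)}{N_p(x)}.
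\]
The \emph{level} of $x$ is $\sigma(x) = \log(2N_p(x)) \in [0,L]$.
Levels always refer to $p$.
Heavier symbols have larger $F_p$ and smaller level.
The next lemma says that probes measure $N_p$.

\begin{lemma}
\label{lem:probe}
Let $p(x)>0$, $j\geq0$, and $v = 2^{-j}(N_p(x)-1/2)$. Then $\frac{v}{1+v} \leq g_p(x,j) \leq v$. In particular,
\begin{equation}
\label{eq:sharp}
g_p(x,j) \leq 2^{\sigma(x)-j} \qquad\text{and}\qquad 1-g_p(x,j) \leq \frac{2^j}{N_p(x)} = 2\cdot 2^{j-\sigma(x)}.
\end{equation}
\end{lemma}
\begin{proof}
The probe returns a given $y\neq x$ with probability
\[
2^{-j}\cdot\frac{p(y)}{p(x)+p(y)}\cdot\E\left[\frac{p(x)+p(y)}{p(x)+p(y)+p(S\setminus\{x,y\})}\right].
\]
The expectation is at most $1$, and at least $\E\big[\frac{p(x)}{p(x)+p(S\setminus\{x\})}\big] = 1-g_p(x,j)$.
Summing over $y$ gives $v(1-g_p(x,j)) \leq g_p(x,j) \leq v$, which is the first claim.
For~\eqref{eq:sharp}, use $v \leq 2^{-j}N_p(x) \leq 1+v$.
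\end{proof}

Finally, the Dvoretzky--Kiefer--Wolfowitz inequality lets us estimate any distribution in $\ell_\infty$.

\begin{lemma}[\cite{DKW56,Mas90}]
\label{lem:dkw}
The empirical distribution $\hat\nu$ of $m$ independent samples from a distribution $\nu$ on a finite set satisfies $\Pr[\|\hat\nu-\nu\|_\infty\geq t]\leq 2e^{-mt^2/2}$.
\end{lemma}

\section{Algorithm}
\label{sec:algorithm}
In its first round, \COBRA{} draws $s=\lceil 200/\ve\rceil$ samples from $p$, which we call \emph{pivots}.
It runs several tests in parallel and accepts if none of them rejects.
For $r\geq3$ these are \Duel{} and \Search{} (Algorithm~\ref{alg:many}).
For $r=2$ they are \Duel, \Cross, and \Block{} (Algorithm~\ref{alg:two}).
The parameters are
\[
\eta=\frac{\ve^2}{256},\quad b=\lceil L^{1/(r-1)}\rceil,\quad \ell=\lceil L^{1/3}\rceil,\quad \theta=\frac{\ve\eta}{32\ell},\quad D=\frac{5\ell}{\theta},\quad a=\frac{\ve^2}{2200D}.
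\]
For a sufficiently large absolute constant $C$, the numbers of repetitions are
\[
m_1=\left\lceil \frac{C\log s}{\ve^4}\right\rceil,\quad
m_2=\left\lceil\frac{6400s}{\eta^2}\right\rceil,\quad
m_3=\left\lceil\frac{C\log s}{a\ve^2}\right\rceil,\quad
m_4=\left\lceil\frac{C\log(L/\ve)}{\eta^2}\right\rceil.
\]
The opponents for all duels are drawn in round $1$, and the duels take place in round $2$.

\begin{algorithm}[htb]
\caption{The tests of \COBRA{} for $r\geq3$}
\label{alg:many}
\begin{algorithmic}[1]
\Function{\Duel}{$x$} \Comment{run for each pivot $x$}
\State Estimate each of $F_p(x)$ and $F_q(x)$ from $m_1$ duels against fresh samples.
\State Reject if the estimates differ by at least $\ve^2/64$.
\EndFunction
\Function{\Search}{$x$} \Comment{run for each pivot $x$}
\State $I\gets[0,15b^{r-1}]$.
\For{round $t=2,\dots,r-1$}
\State Let $d=5b^{r-t}$ and $J=\{\min I+id : 0\leq i\leq 3b+1\}$.
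\State Run $\Probe(\{x\},j)$ once on $p$ for each $j\in J$ with $j\geq0$.
\State Let $j'$ be the least $j$ whose probe returned $x$. If there is none, stop.
\State $I\gets[j'-2d,\,j'+d]$.
\EndFor
\For{each integer $j\geq0$ with $\min I\leq j-\log(8/\ve)\leq\max I+1$} \Comment{round $r$}
\State Estimate each of $g_p(x,j)$ and $g_q(x,j)$ from $m_2$ probes.
\State Reject if the estimates differ by at least $\eta/2$.
\EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htb]
\caption{The tests which replace \Search{} for $r=2$}
\label{alg:two}
\begin{algorithmic}[1]
\Function{\Cross}{$x$} \Comment{run for each pivot $x$}
\State Draw $m_3$ opponents from $p$ and $m_3$ from $q$. Duel $x$ against each, under both $p$ and $q$.
\State $\hat\alpha\gets$ the fraction of opponents from $p$ against which $x$ wins under $p$ and loses under $q$.
\State $\hat\alpha'\gets$ the fraction of opponents from $q$ against which $x$ wins under $q$ and loses under $p$.
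\State Reject if $\hat\alpha-\hat\alpha'>\frac{\ve}{4}\max\{\hat\alpha,a\}$.
\EndFunction
\Function{\Block}{} \Comment{run $\lceil600\ell/\ve\rceil$ times}
\State Choose $i\in\{0,\dots,\lfloor L/\ell\rfloor\}$ uniformly at random.
\State Run $\Probe(\emptyset,i\ell)$ on $p$, $\ell$ times. Let $X$ be the set of non-dummy answers. \Comment{round $1$}
\For{each integer $j$ with $i\ell\leq j-\log(8/\ve)\leq(i+1)\ell+1$} \Comment{round $2$}
\State Run $\Probe(X,j)$ on each of $p$ and $q$, $m_4$ times.
\State Reject if the two empirical distributions differ by at least $\eta/4$ in $\ell_\infty$.
\EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

Adding up the queries gives the costs claimed in Theorems~\ref{thm:two} and~\ref{thm:many}.

\begin{fact}
For $r\geq3$, \COBRA{} makes $O(s(m_1+rb+bm_2))=O(rL^{1/(r-1)}/\ve^6)$ queries.
For $r=2$, it makes $O(s(m_1+m_3)+\ell^2m_4/\ve)=O(L^{2/3}\ve^{-8}\log(L/\ve))$ queries.
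\end{fact}

\section{Analysis for Three or More Rounds}
\label{sec:many}
We first identify symbols which expose the difference between $p$ and $q$.
Call $x$ a \emph{witness} if
\[
F_p(x)\geq\ve/8 \qquad\text{and}\qquad q(x)\leq(1-\ve/2)p(x).
\]
Let $W$ be the set of witnesses.
Let $W_1$ consist of those with $F_q(x)\leq(1-\ve/4)F_p(x)$, and let $W_2=W\setminus W_1$.
Finally, set $j(x)=\lceil\sigma(x)+\log(8/\ve)\rceil$.

\begin{lemma}
\label{lem:witness}
If $\dtv(p,q)\geq\ve$, then $p(W)\geq\ve/4$.
Every $x\in W_1$ has $F_p(x)-F_q(x)\geq\ve^2/32$, and every $x\in W_2$ has $q(x)>0$ and $g_q(x,j(x))-g_p(x,j(x))\geq\eta$.
\end{lemma}
\begin{proof}
Symbols with $q(x)>(1-\ve/2)p(x)$ contribute at most $\ve/2$ to $\dtv(p,q)=\sum_x\max\{p(x)-q(x),0\}$.
So the other symbols have $p$-mass at least $\ve/2$.
Let $Y=\{x:F_p(x)<\ve/8\}$.
If $Y$ is nonempty, its heaviest member $x$ has $F_p(x)\geq p(Y)/2$.
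Hence $p(Y)<\ve/4$ and $p(W)\geq\ve/4$.

The claim about $W_1$ follows from the definitions.
If $x\in W_2$, then $F_q(x)>0$, so $q(x)>0$ and
\[
N_q(x)=\frac{F_q(x)}{q(x)}\geq\frac{1-\ve/4}{1-\ve/2}\,N_p(x)\geq(1+\ve/4)N_p(x).
\]
Write $j=j(x)$ and $y=2^{-j}N_p(x)\in(\ve/32,\ve/16]$.
Let $v=2^{-j}(N_p(x)-1/2)$ and $u=v+\ve y/4\leq5y/4$.
Lemma~\ref{lem:probe} gives $g_p(x,j)\leq v$ and $g_q(x,j)\geq u/(1+u)\geq u-u^2$.
The difference is at least $\ve y/4-25y^2/16\geq\ve y/8\geq\eta$.
\end{proof}

We will use repeatedly that a set of $p$-mass at least $\ve/64$ contains a pivot with probability at least $1-e^{-200/64}\geq0.95$.

\begin{lemma}
\label{lem:duel}
If $p=q$, then some run of \Duel{} rejects with probability at most $0.01$.
If $p(W_1)\geq\ve/8$, then some run rejects with probability at least $0.9$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, with probability $0.99$ all $2s$ estimates have error less than $\ve^2/128$.
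On this event no run rejects if $p=q$, and the run on any pivot in $W_1$ rejects.
\end{proof}

\begin{lemma}
\label{lem:search}
If $p=q$, then some run of \Search{} rejects with probability at most $0.01$.
If $p(W_2)\geq\ve/8$, then some run rejects with probability at least $0.9$.
\end{lemma}
\begin{proof}
Suppose $p=q$, and condition on the first $r-1$ rounds.
By~\eqref{eq:sharp}, the difference of the two estimates for $x$ and $j$ has mean zero and variance at most $4\cdot2^{-|j-\sigma(x)|}/m_2$.
Since $\sum_{j\in\mathbb Z}2^{-|j-\sigma(x)|}\leq4$, Chebyshev's inequality and a union bound limit the rejection probability to $64s/(m_2\eta^2)\leq0.01$.

Now fix a pivot $x\in W_2$ and write $\sigma=\sigma(x)$.
Initially $\sigma\in I$.
Suppose this still holds at the start of a search round, when $I$ has length $3bd$.
By~\eqref{eq:sharp}, except with probability $2\sum_{i\geq1}2\cdot2^{-id}\leq8\cdot2^{-d}$, no probe with $j\leq\sigma-d$ returns $x$ and every probe with $j\geq\sigma+d$ does.
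The set $J$ has a point in $[\sigma+d,\sigma+2d)$.
So $\sigma-d<j'<\sigma+2d$, and $\sigma$ lies in the new interval.

The values of $d$ are distinct integers, all at least $5b\geq10$.
Hence the search fails with probability at most $1/64$.
If it succeeds, then round $r$ examines $j(x)$.
By Lemma~\ref{lem:witness} and Chebyshev's inequality, it then rejects except with probability $2/(m_2\eta^2)\leq0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If $p=q$, then \COBRA{} rejects with probability at most $0.02$.
If $\dtv(p,q)\geq\ve$, then one of $W_1,W_2$ has mass at least $\ve/8$, and Lemma~\ref{lem:duel} or Lemma~\ref{lem:search} applies.
\end{proof}

\section{Analysis for Two Rounds}
\label{sec:two}
Divide the levels into \emph{blocks} $I_i=[i\ell,(i+1)\ell)$ for $0\leq i\leq\lfloor L/\ell\rfloor$.
There are at most $2\ell^2$ blocks.
The \emph{load} of $I_i$ is
\[
\sum_{y:\,p(y)>0}p(y)\,2^{-\dist(\sigma(y),I_i)},
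\]
and the block is \emph{crowded} if its load exceeds $\theta$.
Each $y$ contributes $p(y)$ to its own block, and at most $2p(y)$ in total to the blocks on each side.
So there are at most $5/\theta$ crowded blocks, and they consist of at most $D$ unit intervals.
Let $V$ be the set of symbols whose level lies in a crowded block.

We prove the following two lemmas in the subsections below.

\begin{lemma}
\label{lem:cross}
If $p=q$, then some run of \Cross{} rejects with probability at most $0.01$.
If $p(W_2\cap V)\geq\ve/16$, then some run rejects with probability at least $0.9$.
\end{lemma}

\begin{lemma}
\label{lem:block}
If $p=q$, then some run of \Block{} rejects with probability at most $0.01$.
If $p(W_2\setminus V)\geq\ve/16$, then some run rejects with probability at least $0.9$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $p=q$, then \COBRA{} rejects with probability at most $0.03$.
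If $\dtv(p,q)\geq\ve$, then $p(W)\geq\ve/8+\ve/16+\ve/16$, so one of Lemmas~\ref{lem:duel}, \ref{lem:cross}, and~\ref{lem:block} applies.
\end{proof}

\subsection{Case I: Witnesses in Crowded Blocks}
Here we prove Lemma~\ref{lem:cross}.
For a pivot $x$, the means of $\hat\alpha$ and $\hat\alpha'$ are
\[
\alpha(x)=\sum_y p(y)\,\pi_p(x,y)(1-\pi_q(x,y)),\qquad
\alpha'(x)=\sum_y q(y)\,\pi_q(x,y)(1-\pi_p(x,y)).
\]
They satisfy
\begin{equation}
\label{eq:cross}
\alpha'(x)=\frac{q(x)}{p(x)}\,\alpha(x).
\end{equation}
Indeed, if $q(x)=0$ then both sides vanish.
Otherwise, the terms for $y$ in the two sums are respectively $p(x)$ and $q(x)$ times $\frac{p(y)q(y)}{(p(x)+p(y))(q(x)+q(y))}$.

By Chernoff bounds, with probability $0.99$ every pivot has
\[
|\hat\alpha-\alpha|\leq\tfrac{\ve}{20}\max\{\alpha,a\}\qquad\text{and}\qquad|\hat\alpha'-\alpha'|\leq\tfrac{\ve}{20}\max\{\alpha',a\}.
\]
Assume this holds.
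If $p=q$, then $\hat\alpha-\hat\alpha'\leq\frac{\ve}{10}\max\{\alpha,a\}$ and $\max\{\hat\alpha,a\}\geq\frac{19}{20}\max\{\alpha,a\}$, so no run rejects.
If a pivot $x$ is a witness with $\alpha(x)\geq a$, then~\eqref{eq:cross} gives $\hat\alpha-\hat\alpha'\geq0.4\ve\alpha$.
Since $\max\{\hat\alpha,a\}\leq1.05\alpha$, its run rejects.
It remains to show that such witnesses have mass at least $\ve/64$ when $p(W_2\cap V)\geq\ve/16$.

Split $W_2\cap V$ into at most $D$ classes according to $\lfloor\sigma(x)\rfloor$.
The classes of mass at least $\ve/(32D)$ have total mass at least $\ve/32$.
Let $Y$ be one of them.
For $x,y\in Y$,
\[
\frac{p(y)}{p(x)}=\frac{F_p(y)}{F_p(x)}\cdot\frac{N_p(x)}{N_p(y)}\leq\frac{16}{\ve},
\qquad\text{so}\qquad \pi_p(x,y)\geq\frac{\ve}{17}.
\]
Let $h$ be a median of $q(y)$ when $y$ is drawn from $p$ conditioned on $Y$.
If $q(x)\leq h\leq q(y)$, then $1-\pi_q(x,y)\geq1/2$.
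So every $x\in Y$ with $q(x)\leq h$ has
\[
\alpha(x)\geq\frac{p(Y)}{2}\cdot\frac{\ve}{34}\geq\frac{\ve^2}{2176D}\geq a.
\]
These symbols carry at least half of the mass of $Y$.
Summing over the classes gives mass at least $\ve/64$, which proves Lemma~\ref{lem:cross}.

\subsection{Case II: Witnesses in Uncrowded Blocks}
Here we prove Lemma~\ref{lem:block}.
Given the first round, repeated probes are independent and identically distributed.
So by Lemma~\ref{lem:dkw}, with probability $0.99$ all $O(\ell^2/\ve)$ empirical distributions have $\ell_\infty$ error less than $\eta/8$.
Assume this holds.
Then no run rejects if $p=q$.

Consider a run which chooses block $i$ and receives $y_1,\dots,y_\ell$ in round $1$.
Let $\iota_x(y)=\min\{1,p(y)/p(x)\}$, taken to be zero for the dummy symbol.
Call an index $k$ \emph{isolated} if $x=y_k$ satisfies
\[
x\in W_2,\qquad \sigma(x)\in I_i,\qquad \sum_{k'\neq k}\iota_x(y_{k'})\leq\eta/2.
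\]
In that case $p(X\setminus\{x\})\leq\frac{\eta}{2}p(x)$, and the run examines $j=j(x)$.
On $p$, $\Probe(X,j)$ returns $x$ with probability at least $1-g_p(x,j)-\eta/2$.
On $q$, it does so with probability at most $1-g_q(x,j)$, because $q(x)>0$ and extra symbols only lower this probability.
By Lemma~\ref{lem:witness} the two differ by at least $\eta/2$, so the run rejects.

We now bound the probability of an isolated index from below.
Fix an uncrowded block $I_i$ and a symbol $x\in W_2$ with $\sigma(x)\in I_i$.
Let $\lambda=2^{-i\ell}$.
A first-round probe returns a symbol $y$ with $p(y)>0$ with probability $\nu(y)=\lambda(1-g_p(y,i\ell))$.
Since $p(x)\leq1/N_p(x)\leq2\lambda$, Jensen's inequality gives
\begin{equation}
\label{eq:nu}
\nu(x)=\lambda\,\E\left[\frac{p(x)}{p(x)+p(S\setminus\{x\})}\right]\geq\frac{\lambda p(x)}{p(x)+\lambda}\geq\frac{p(x)}{3}.
\end{equation}
In the other direction, \eqref{eq:sharp} gives $\nu(y)\leq\min\{\lambda,1/N_p(y)\}$.
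We claim that
\begin{equation}
\label{eq:interfere}
\nu(y)\,\iota_x(y)\leq\frac{8}{\ve}\,p(y)\,2^{-\dist(\sigma(y),I_i)}.
\end{equation}
If $p(y)\geq p(x)$, then $\sigma(y)\leq\sigma(x)$ and $F_p(y)\geq\ve/8$, and the claim follows from
\[
\nu(y)\leq\frac{p(y)}{F_p(y)}\min\{1,\lambda N_p(y)\}\leq\frac{8}{\ve}\,p(y)\min\{1,2^{\sigma(y)-i\ell}\}.
\]
If $0<p(y)<p(x)$, then $\sigma(y)\geq\sigma(x)$, and it follows from
\[
\nu(y)\,\iota_x(y)\leq\frac{p(y)}{p(x)N_p(y)}=\frac{p(y)}{F_p(x)}\,2^{\sigma(x)-\sigma(y)}.
\]

Summing~\eqref{eq:interfere} over $y$, we get $\E\sum_{k'\neq k}\iota_x(y_{k'})\leq8\ell\theta/\ve=\eta/4$.
By Markov's inequality and~\eqref{eq:nu}, the index $k$ is isolated with $y_k=x$ with probability at least $p(x)/6$.
These events are disjoint over $k$ and $x$, since an isolated answer is strictly heavier than all the others.
Averaging over the block, a run has an isolated index with probability at least
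\[
\frac{1}{2\ell^2}\cdot\ell\cdot\frac{p(W_2\setminus V)}{6}\geq\frac{\ve}{192\ell}.
\]
So one of the $\lceil600\ell/\ve\rceil$ runs has an isolated index with probability at least $0.95$.
This proves Lemma~\ref{lem:block}.

\section{Analysis for the Lower Bounds}
\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}.
Let $\Lambda=(\log n)^3$ and $K=\lfloor\frac14\log_\Lambda n\rfloor=\Theta(\log n/\log\log n)$.
By Yao's principle, it suffices to fool a deterministic $r$-round algorithm with at most $Q$ queries, where $1\leq Q\leq K$.
We will choose an integer $1\leq B\leq K-2$ later.

\paragraph{The instances.}
Let $f$ be the distribution on $\{0,\dots,B+1\}$ with $f_0=f_{B+1}=1/3$ and $f_k=1/(3B)$ otherwise.
Choose an \emph{offset} $\kappa\in\{K+1,\dots,2K\}$ uniformly.
Independently for each symbol, give it \emph{type} $k$ with probability $u_k=f_k\Lambda^{k-\kappa}$, and type $\infty$ with the remaining probability $u_\infty\geq1-1/\Lambda$.
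Also give each symbol $x$ an independent uniform sign $\xi_x$.

A symbol of finite type $k$ has weight $\Lambda^{-k}$, and a symbol of type $\infty$ has weight $\Lambda^{-B-3}/n$.
The distribution $p$ is proportional to these weights.
In a \emph{yes} instance, $q=p$.
In a \emph{no} instance, we multiply the weight of each $x$ with type in $\{1,\dots,B\}$ by $1+\xi_x/2$, and normalize to obtain $q$.

To see that a no instance is far, let $Y$ be the set of symbols with type in $\{1,\dots,B\}$ and positive sign.
The weights of $Y$ and of $[n]$ are sums of independent terms in $[0,3/2]$, with means of order $n\Lambda^{-\kappa}\geq\sqrt n$.
By Chebyshev's inequality, with probability $1-o(1)$ we have $p(Y)=1/6+o(1)$ and $q(Y)=1/4+o(1)$.
Then $\dtv(p,q)\geq1/20$.

\paragraph{The ideal oracle.}
Number the queries $A_1,A_2,\dots$ in order.
The \emph{ideal oracle} knows only $\kappa$, and it assigns types to symbols as it returns them.
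The algorithm does not see these types.
Let $O_t$ be the set of symbols of $A_t$ returned in earlier \emph{rounds}, and let $U_t=A_t\setminus O_t$.
Let $\beta_t$ be the least type in $O_t$, and let
\[
s_t=\log_\Lambda|U_t|,\qquad c_t=\kappa-s_t.
\]
We set $\beta_t=\infty$ if $O_t$ is empty, and $c_t=\infty$ if $U_t$ is empty.
Informally, $c_t$ is the least type we expect to find in $U_t$.
The oracle treats queries to $p$ and $q$ alike:
\begin{enumerate}
\item[(i)] If $c_t\leq\min\{\beta_t,B+2\}$, it returns a uniform element of $U_t$, with a type drawn from $f$ conditioned on being at least $c_t-1$.
\item[(ii)] Otherwise, if $\beta_t<\infty$, it returns a uniform element among those of type $\beta_t$ in $O_t$.
\item[(iii)] Otherwise, it returns a uniform element of $A_t$, with type $\infty$.
\end{enumerate}
A symbol which is assigned several types in one round keeps the first for later rounds.

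We implement the oracle with independent coins for each index $t\leq Q$, which do not depend on $\kappa$.
Uniform elements are chosen by taking the first eligible one in a random ordering of $[n]$.
For the type, we draw $\tau_{t,1},\dots,\tau_{t,R_t}$ independently from $f$, stopping at the first $B+1$, and take the first value which is at least $c_t-1$.
Note that $\E R_t=3$.

A run of the ideal oracle is \emph{bad} if one of the following occurs for some $t$.
\begin{itemize}
\item A \emph{hit}: $c_t$ is finite and within distance $2$ of one of $\beta_t,\tau_{t,1},\dots,\tau_{t,R_t}$.
\item A \emph{tie}: rule (ii) applies, $1\leq\beta_t\leq B$, and two symbols of $O_t$ have type $\beta_t$.
\item An \emph{overlap}: rule (i) applies, and its answer is also returned by another query of that round, or lies in some $U_{t'}$ with $c_{t'}>c_t+1$.
\end{itemize}
Overlaps have probability at most $2Q^2/\Lambda=o(1)$.
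Indeed, under rule (i) the answer is uniform on a set of size $\Lambda^{\kappa-c_t}\geq\Lambda$.
It can lie in $U_{t'}$ only if $t'$ is in the same or an earlier round.
Such a set is fixed before the answer is drawn, and $c_{t'}>c_t+1$ means $|U_{t'}|<|U_t|/\Lambda$.

The theorem follows from two lemmas, which we prove in the subsections below.

\begin{lemma}
\label{lem:simulate}
For a random yes instance, and also for a random no instance, the sequence of answers is within total variation distance $\Pr[\text{bad}]+o(1)$ of the sequence given by the ideal oracle.
\end{lemma}

\begin{lemma}
\label{lem:rare}
Let $\mu=4\cdot10^6\,QB/K$ and $\Gamma=\frac{\mu+1}{K}\big(1+\frac{6000Q}{r-1}\big)^{r-1}$.
The probability of a hit or a tie is at most $0.02+\Gamma+Q^2/B$.
If $r=2$, it is also at most $0.02+2\Gamma+Q/B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_0>0$ be a small enough absolute constant.
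In each case we choose $Q$ and $B$ so that $\Gamma\leq0.01$ for large $n$.
\begin{itemize}
\item For $r=2$, take $Q=\lfloor c_0K^{2/3}\rfloor$ and $B=100Q$. Then $\Gamma=O(Q^3/K^2+Q/K)=O(c_0^3)+o(1)$.
\item For $r=3$, take $Q=\lfloor c_0K^{2/5}\rfloor$ and $B=100Q^2$. Then $\Gamma=O(Q^5/K^2+Q^2/K)=O(c_0^5)+o(1)$.
\item For $4\leq r\leq\log\log n$, let $y=K^{1/(r-1)}\geq1.9$, and take $Q=\lfloor c_0(r-1)y\rfloor$ and $B=100Q^2$.
Then $Q\leq3c_0K^{1/3}$, so $\mu\leq1$ and $\Gamma\leq2(1/y+0.05)^{r-1}$.
If $y\geq10$, this is at most $2(0.15)^3<0.01$.
If $y<10$, then $r-1>\log_{10}K$ and it is $o(1)$.
\end{itemize}
In all cases $B\leq K-2$, and Lemma~\ref{lem:rare} gives $\Pr[\text{bad}]\leq0.05+o(1)$.
By Lemma~\ref{lem:simulate}, the acceptance probabilities on yes and no instances differ by at most $0.1+o(1)$.
A tester needs a difference of $1/3-o(1)$.
\end{proof}

\subsection{The Ideal Oracle Is Accurate}
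Here we prove Lemma~\ref{lem:simulate}.
A \emph{typed transcript} lists the answers $x_1,x_2,\dots$ together with their types.
Fix $\kappa$ and a typed transcript $T$ which arises in some ideal run that is not bad.
It suffices to show that
\begin{equation}
\label{eq:likelihood}
\Pr\nolimits_{\mathrm{real}}[T\mid\kappa]\geq\big(1-O(Q^2/\Lambda)\big)\Pr\nolimits_{\mathrm{ideal}}[T\mid\kappa].
\end{equation}

The transcript determines all the sets $A_t,O_t,U_t$.
Let $Z$ be the set of its answers.
Each $x\in Z$ of finite type is returned by exactly one query $t_0$ under rule (i), and its type exceeds $c_{t_0}+2$ because there is no hit.
As there is no overlap,
\begin{equation}
\label{eq:light}
\text{every } x\in Z\cap U_t \text{ has type greater than } c_t+1.
\end{equation}
Let $w_t$ be the weight function of the distribution addressed by query $t$.
Then
\[
\Pr\nolimits_{\mathrm{real}}[T\mid\kappa]=\prod_{x\in Z}u_{\mathrm{type}(x)}\cdot\E\left[\prod_t\frac{w_t(x_t)}{w_t(A_t)}\right],
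\]
where the expectation is over all signs and over the types outside $Z$.

Fix the signs on $Z$ for now.
Let $\mathcal E$ be the event that, for every $t$, no symbol of $U_t\setminus Z$ has type less than $c_t-1$.
Since $|U_t|u_k=f_k\Lambda^{k-c_t}$, we have $\Pr[\mathcal E]\geq1-Q/\Lambda$.
Let $\bar w_t=\E[w_t(A_t)\mid\mathcal E]$.
The function $\prod_t1/y_t$ is convex for positive $y_t$.
So by Jensen's inequality, the expectation above is at least $\Pr[\mathcal E]\prod_t w_t(x_t)/\bar w_t$.

Put $\Phi_t=\sum_{k\geq c_t-1}f_k$.
Because the signs have mean zero, symbols outside $Z$ of finite type contribute at most $\Lambda^{-c_t}\Phi_t/\Pr[\mathcal E]$ to $\bar w_t$.
Symbols of type $\infty$ contribute at most $\Lambda^{-B-3}$.
We now go through the three rules.
\begin{enumerate}
\item[(i)] Here $c_t\leq B+2$, $\Phi_t\geq1/3$, and $\beta_t>c_t+2$.
By~\eqref{eq:light}, the symbols of $Z$ of finite type contribute at most $\frac32Q\Lambda^{-c_t-1}$.
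Hence $\bar w_t\leq(1+O(Q/\Lambda))\Lambda^{-c_t}\Phi_t$.
If $x_t$ has type $k$, then
\[
u_k\,\frac{w_t(x_t)}{\bar w_t}\geq\big(1-O(Q/\Lambda)\big)\,\frac{f_k}{|U_t|\Phi_t}\,\zeta_t,
\]
where $\zeta_t$ is either $1$ or $1+\xi_{x_t}/2$.
\item[(ii)] Here $c_t>\beta_t+2$.
Suppose $O_t$ has $h$ symbols of type $\beta_t$.
As there is no tie, they have equal weights, each at least $\Lambda^{-\beta_t}/2$.
By~\eqref{eq:light}, everything else contributes $O(Q\Lambda^{-\beta_t-1})$.
So $w_t(x_t)/\bar w_t\geq(1-O(Q/\Lambda))/h$.
\item[(iii)] Here $\beta_t=\infty$ and $c_t>B+2$.
Given $\mathcal E$ and~\eqref{eq:light}, all of $A_t$ has type $\infty$.
So $w_t(x_t)/\bar w_t=1/|A_t|$.
\end{enumerate}
The main terms $f_k/(|U_t|\Phi_t)$, $1/h$, and $1/|A_t|$ are exactly the probabilities used by the ideal oracle.
The remaining factors $u_\infty$ have product at least $1-Q/\Lambda$.
Finally, the $\zeta_t$ involve the signs of distinct symbols, so their product averages to $1$.
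This proves~\eqref{eq:likelihood} and Lemma~\ref{lem:simulate}.

\subsection{Hits and Ties Are Rare}
Here we prove Lemma~\ref{lem:rare}.

\paragraph{Hits.}
Let $M=10\sum_{t\leq Q}R_t$.
By Markov's inequality, $M\leq3000Q$ with probability at least $0.99$.
Fix coins for which this holds, so that the ideal run is a function of $\kappa$ alone.

Given the typed transcript of the earlier rounds, the \emph{marks} of query $t$ are the integers within distance $2$ of $s_t+v$, for some finite $v\in\{\beta_t,\tau_{t,1},\dots,\tau_{t,R_t}\}$.
There are at most $5(R_t+1)\leq10R_t$ marks, and they lie in the \emph{window} $[s_t-2,s_t+B+3]$.
If $U_t$ is empty, the query has no marks or window.
The query is a hit exactly when $\kappa$ is a mark.
Its answer depends on $\kappa$ only through comparisons of $c_t$ with $\beta_t$ and with the numbers $\tau_{t,i}+1$, the last of which is $B+2$.
Therefore:
\begin{quote}
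$(\ast)$ If two offsets $\kappa<\kappa'$ give the same typed transcript in the earlier rounds, and $[\kappa,\kappa']$ contains no mark of query $t$, then they give the same answer and type for query $t$.
\end{quote}
We write $M_i$ for the sum of $10R_t$ over the queries of round $i$.

We treat the first two rounds together.
In round $1$, rules (i) and (iii) return the same symbol.
So the answers of round $1$, and hence the queries and windows of round $2$, do not depend on $\kappa$.
Only the types do.
The marks of round $1$ split the remaining offsets into intervals, which we call \emph{gaps}, and the first-round types are constant on each gap.
Call an offset \emph{dense} if more than $\mu$ first-round marks, counted with multiplicity, lie within distance $B+5$ of it.
At most $(2B+11)M/\mu\leq K/100$ offsets are dense.

We build a set of \emph{cuts}, starting with the first-round marks.
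For each second-round query $t$ we add cuts as follows.
\begin{itemize}
\item If its window contains an offset which is not dense, then the window holds at most $\mu$ first-round marks and meets at most $\mu+1$ gaps.
For each of these gaps, add the marks which $t$ has under that gap's types.
\item If its window contains offsets but all are dense, add one of them.
\end{itemize}
There are at most $(\mu+1)(M_1+M_2)$ cuts.
A non-dense offset with a hit in the first two rounds is a cut.

Now let $\kappa<\kappa'$ be non-dense offsets with no cut in $[\kappa,\kappa']$.
They lie in one gap.
We claim that no second-round query has a mark in $[\kappa,\kappa']$.
For a query of the first kind, such a mark would be a cut.
For a query of the second kind, its window would meet $[\kappa,\kappa']$ and contain neither endpoint, so its cut would lie in $[\kappa,\kappa']$.
By $(\ast)$, the two offsets give the same typed transcript for two rounds.

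Form a tree as follows.
The children of the root are the cuts, which are leaves, and the groups into which the cuts split the other non-dense offsets.
So the root has at most $(\mu+1)(1+2(M_1+M_2))$ children.
For $i\geq3$, a group which has agreed for $i-1$ rounds has the same queries and marks in round $i$.
Its children are these marks, as leaves, and the subgroups into which they split the rest of the group.
There are at most $1+2M_i$ children, and by $(\ast)$ each subgroup agrees for $i$ rounds.

Every non-dense offset with a hit is a leaf.
The number of leaves of a tree is at most the largest product of the numbers of children along a path from the root.
Along any path, $\sum_iM_i\leq M$.
By the inequality of arithmetic and geometric means, there are at most
\[
(\mu+1)\left(1+\frac{2M}{r-1}\right)^{r-1}\leq\Gamma K
\]
leaves. Thus
\begin{equation}
\label{eq:hits}
\Pr[\text{there is a hit, or $\kappa$ is dense}]\leq0.02+\Gamma.
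\end{equation}

\paragraph{Ties.}
Given the past, a type drawn by rule (i) takes any fixed value in $\{1,\dots,B\}$ with probability at most $1/B$.
So a tie has probability at most $Q^2/B$.
With~\eqref{eq:hits}, this gives the first bound of the lemma.

Now let $r=2$.
Call an offset \emph{sparse} if at most $\mu$ first-round queries $t'$ have $1<c_{t'}\leq B+2$.
This property does not depend on the coins.
Each such query has a mark within distance $B+5$ of $\kappa$, so an offset which is not dense is sparse.
By~\eqref{eq:hits}, it remains to bound the probability of a tie at a sparse offset.

Fix the first-round orderings, which fixes the second-round queries, and consider one of them, $t$.
Given $\kappa$, the symbols of $O_t$ have independent types, each drawn by the first query $t'$ which returned it.
Let $h_0$ of these queries have $c_{t'}\leq1$, and let $h_1$ have $1<c_{t'}\leq B+2$.
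The others assign type $\infty$.

Fix $1\leq k\leq B$, and condition on all types in $O_t$ being at least $k$.
Then each of the $h_0+h_1$ symbols has type $k$ independently, with probability at most $1/B$.
So the probability that at least two have type $k$ is at most $(h_0+h_1)/B$ times the probability that at least one does.
We sum over $k$ and use $\Pr[\beta_t\geq1]=(2/3)^{h_0}$.
Query $t$ then has a tie with probability at most
\[
\left(\frac23\right)^{h_0}\frac{h_0+h_1}{B}\leq\frac1B+\left(\frac23\right)^{h_0}\frac{h_1}{B}.
\]

For each $i\geq0$, at most $B+1\leq2B$ offsets have $h_0=i$ and $h_1\geq1$.
This is because the $(i+1)$st largest value $s_{t'}$ among these queries must then satisfy $1<\kappa-s_{t'}\leq B+2$.
At a sparse offset, $h_1\leq\mu$.
Averaging over $\kappa$ and summing over $t$, a tie at a sparse offset has probability at most
\[
\frac QB+\frac QK\sum_{i\geq0}2B\left(\frac23\right)^i\frac{\mu}{B}=\frac QB+\frac{6Q\mu}{K}\leq\frac QB+\Gamma.
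\]
This completes the proof of Lemma~\ref{lem:rare}.

\section{Open Problems}
\label{sec:open}
The main remaining question is the exponent for three rounds, which lies in $[2/5,1/2]$.
Both sides leave room for improvement.
Our three-round algorithm draws only ordinary samples in its first round.
Our lower bound gives up as soon as two samples share one of the perturbed types, even if the algorithm never compares them.

A second question is the joint dependence on $n$, $r$, and $\ve$.
Searching for a level and testing at that level have different costs in $\ve$, so the best division of queries among the rounds need not be even.

Finally, one can ask for the same tradeoff for other tasks, such as estimating the distance between two distributions or the support size of one.
Our two-round algorithm needs to expose only a single discrepant symbol, and we do not know whether its saving extends to estimation.

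\end{document}
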